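\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
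\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\tr}{tr}

\title{Stable pairs over the Noether--Lefschetz scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gholampour, Sheshmani and Toda which computes the stable pair invariants of a smooth $K3$ fibration, in an irreducible fiber class, from its Noether--Lefschetz numbers. The moduli space of stable pairs is smooth over the Noether--Lefschetz scheme, even where that scheme is non-reduced. It is therefore a local complete intersection, and its virtual class can be read off from one identity in $K$-theory. The threefold is never deformed or degenerated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A count of curves in the fibers of a $K3$ fibration should be built from two numbers: the number of fibers on which the curve class is algebraic, and a count of curves on a single $K3$ surface. Maulik and Pandharipande~\cite{MP} defined the first, the \emph{Noether--Lefschetz number}, and proved such a formula in Gromov--Witten theory. For stable pairs~\cite{PT1} in an irreducible class, the second is an Euler characteristic computed by Kawai and Yoshioka~\cite{KY}. Pandharipande and Thomas~\cite[Appendix~C]{PT2} treated Calabi--Yau fibrations transverse to the Noether--Lefschetz locus. The formula for an arbitrary smooth $K3$ fibration is due to Gholampour, Sheshmani and Toda~\cite{GST}.

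The difficulty in the general case is the failure of transversality. The proof in~\cite{GST} first identifies the obstruction sheaf, and then separates two types of components of the moduli space. Those which dominate the base are handled by an exact sequence for the obstruction bundle and a Grothendieck--Riemann--Roch computation. The others may be non-reduced. They are handled by perturbing the period map analytically and using deformation invariance on the resulting analytic threefold. The Pairs/Noether--Lefschetz correspondence of~\cite{PT3} allows all fiber classes, under a hypothesis on the Picard rank, and uses the degeneration formula as well as analytic perturbation (see~\cite[Section~11]{PT4}).

The aim of this article is to prove the formula of~\cite{GST} by a single computation, valid on all components, which needs none of these steps.

\subsection{Main result}
Let $X$ be a smooth projective threefold and let
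\[
\pi\colon X\to C
\]
be a \emph{smooth $K3$ fibration}, that is, a smooth morphism onto a smooth projective curve whose fibers are $K3$ surfaces. We do not assume that $X$ is Calabi--Yau. A \emph{curve class} is the homology class of a non-zero effective $1$-cycle. It is \emph{irreducible} if it is not a sum of two curve classes. For a curve class $\beta$ with $\pi_*\beta=0$, let $P_{n,\beta}$ be the degree of the virtual class of the moduli space of stable pairs $\pP_n(X,\beta)$, and put
\[
\PT(X)_\beta=\sum_{n\in\Z}P_{n,\beta}\,q^n .
\]

For an irreducible curve class $\gamma$ with $\gamma^2=2h-2$ on a projective $K3$ surface $S$, the Euler characteristic of $\pP_n(S,\gamma)$ depends only on $n$ and $h$ (\cite{KY}, \cite[Proposition~5]{MPT}). It is denoted by $\chi(\pP_n(K3,h))$, and is given by the Kawai--Yoshioka formula
\begin{multline*}
\sum_{h\ge0}\sum_{n\ge1-h}\chi(\pP_n(K3,h))\,y^nt^h\\
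=\frac{y}{(1-y)^2}\prod_{m\ge1}\frac{1}{(1-t^m)^{20}(1-yt^m)^2(1-y^{-1}t^m)^2}.
\end{multline*}
The Noether--Lefschetz numbers $NL^\pi_{h,\beta}$ are recalled in Subsection~\ref{sub:NL}. The following is~\cite[Theorem~1]{GST}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
For every smooth $K3$ fibration $\pi\colon X\to C$ and every irreducible curve class $\beta$ with $\pi_*\beta=0$,
\[
\PT(X)_\beta=\sum_{h=0}^{\infty}\sum_{n=1-h}^{\infty}(-1)^{n-1}\chi(\pP_n(K3,h))\cdot NL^\pi_{h,\beta}\;q^n .
\]
\end{theorem}

The conifold transition and wall-crossing formulas of~\cite{GST} are separate results, whose proofs do not use this theorem. We do not treat them.

\subsection{Summary}
The Noether--Lefschetz numbers are the degrees of the pieces of a zero-cycle class $[B]^{\vir}$ on a scheme $B$, which is a disjoint union of smooth curves and curvilinear fat points. We show that there is a smooth morphism $\delta$ from $\pP=\pP_n(X,\beta)$ to $B$, whose fibers are the spaces $\pP_n(S,\gamma)$. So $\pP$ is a local complete intersection, and its virtual class is the top Chern class of an excess bundle. Computing the class of that bundle in $K$-theory gives
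\[
[\pP]^{\vir}=\ctop(\Omega_{\pP/B})\cap\delta^*[B]^{\vir}.
\]
Theorem~\ref{thm:intro} follows by taking degrees.

The ingredients have the following sources. The construction of $\delta$ adapts an argument of Thomas~\cite[Appendix~A]{KKP}, given for stable sheaves when the Noether--Lefschetz locus is a reduced point; see also~\cite[Lemma~C.7]{PT2} and~\cite{KL}. The proof that $\delta$ is smooth is a relative version of the proof in~\cite[Proposition~C.2]{PT2} of Kawai and Yoshioka's theorem that $\pP_n(S,\gamma)$ is smooth. Siebert's formula is already combined with a $K$-theoretic comparison of the threefold and the surface in~\cite[Subsection~2.7]{GST}, for reducible classes and components which lie scheme theoretically over one point of $C$. What we add is to carry out these arguments over the whole of $B$, nilpotents included, which makes transversality unnecessary.

\subsection{Notation and convention}
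Schemes are of finite type over $\CC$. For a scheme or complex space $T$ over $C$ we put $X_T=X\times_CT$. We write
\[
\kK=\pi_*\omega_{X/C},
\]
so that $\omega_{X/C}=\pi^*\kK$, $R^1\pi_*\oO_X=0$ and $R^2\pi_*\oO_X=\kK^\vee$, compatibly with base change. Pull-backs of the line bundles $\kK$ and $T_C$ are denoted by the same symbols. For a morphism $f$ we put $\dR\sHom_f=\dR f_*\dR\sHom$. A perfect complex on a projective scheme $Y$ and its class in $K^0(Y)$ have the same name. Top Chern classes are taken on each connected component separately.

\section{Stable pairs on smooth $K3$ fibrations}

We fix $\pi$ and $\beta$ as in Theorem~\ref{thm:intro}, an integer $n$, and an ample divisor $H$ on $X$.

\subsection{Stable pairs and virtual classes}
A \emph{stable pair} $(F,s)$ consists of a pure one dimensional sheaf $F$ and a section $s$ with zero dimensional cokernel. By~\cite{PT1}, the stable pairs on $X$ with $[F]=\beta$ and $\chi(F)=n$ have a fine projective moduli scheme $\pP=\pP_n(X,\beta)$. Let $\II=(\oO_{X\times\pP}\to\FF)$ be the universal pair, placed in degrees $0$ and $1$, and let $\pr\colon X\times\pP\to\pP$ be the projection. The class $[\pP]^{\vir}$ is defined by a perfect obstruction theory $\eE$ of rank $c_1(X)\cdot\beta=0$, whose dual is the traceless complex
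\begin{equation}\label{eq:E}
\eE^\vee=\dR\sHom_{\pr}(\II,\II)_0[1].
\end{equation}

We quote two general theorems. The first is Siebert's formula.

\begin{thm}[{\cite[Theorem~4.6]{Si}}]
Let $Y$ be a projective scheme with a perfect obstruction theory $\eE$ of rank zero, and let $Y\subset M$ be a closed embedding in a smooth variety. Then $[Y]^{\vir}$ is the zero dimensional part of $c(T_M|_Y-\eE^\vee)\cap s(Y,M)$, where $s(Y,M)$ is the Segre class.
\end{thm}

We need only the case in which $Y$ is a local complete intersection of pure dimension $m$. Then $s(Y,M)=c(N_{Y/M})^{-1}\cap[Y]$, so
\begin{equation}\label{eq:excess}
[Y]^{\vir}=c_m(\TT_Y-\eE^\vee)\cap[Y].
\end{equation}
Here $\TT_Y=T_M|_Y-N_{Y/M}$ is the class of the dual of the cotangent complex, and the fundamental cycle $[Y]$ includes multiplicities.

The second theorem goes back to Mukai~\cite{Mu} and Artamkin~\cite{Ar}.

\begin{thm}[{\cite[1.3 and Theorem~1.6]{LO}}]\label{thm:trace}
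Let $Y\subset Y'$ be a closed subscheme whose ideal $I$ has square zero, and let $E$ be a perfect complex on $Y$. There is a class $o(E)\in\Ext^2_Y(E,E\otimes^{\dL}I)$ which vanishes if and only if $E$ is the derived restriction of a perfect complex on $Y'$. It satisfies $\tr o(E)=o(\det E)$ in $H^2(Y,I)$.
\end{thm}

\subsection{The Noether--Lefschetz scheme}\label{sub:NL}
Let $\vV\to C$ be the covering space associated with the local system $R^2\pi_*\Z$. It is a disconnected Riemann surface, whose points are the pairs $(c,\gamma)$ with $\gamma\in H^2(X_c,\Z)=H_2(X_c,\Z)$. The map $R^2\pi_*\Z\to R^2\pi_*\oO_X$ defines a holomorphic section $\tau$ of $\kK^\vee$ on $\vV$. Its value at $(c,\gamma)$ is the period $\omega\mapsto\int_\gamma\omega$, which vanishes exactly when $\gamma$ has type $(1,1)$.

\begin{defi}
Let $B_h$ be the zero scheme of $\tau$ on the open and closed subset of $\vV$ where $\gamma^2=2h-2$ and $\gamma$ pushes forward to $\beta$. The \emph{Noether--Lefschetz scheme} is $B=\coprod_{h\ge0}B_h$.
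\end{defi}

At a point of $B$ the squared Hodge norm of $\gamma$ with respect to $H$ is
\[
2\,\frac{(H\cdot\beta)^2}{H^2\cdot X_c}-\gamma^2,
\]
which is bounded since $\gamma^2\ge-2$. As $C$ is compact, $B$ is compact; in particular $B_h$ is empty for $h\gg0$. Thus $B$ is a projective scheme, finite and unramified over $C$. Each connected component is either a smooth curve \'etale over $C$, or a fat point $\Spec\CC[t]/(t^m)$.

Let $\Ob$ be the vector bundle on $B$ which is $\kK^\vee$ on the curves and $0$ on the fat points, and put
\[
[B]^{\vir}=\ctop(\Ob)\cap[B]\in A_0(B).
\]
Then
\begin{equation}\label{eq:NL}
NL^\pi_{h,\beta}=\deg\,[B_h]^{\vir}.
\end{equation}
This is a restatement of the definition in~\cite[Section~1.5]{MP}. There the period map of $\pi$ is intersected with the divisor whose local branches are the hyperplane sections $\gamma^\perp$ of the period domain, for $\gamma$ of square $2h-2$ and push-forward $\beta$. The equation of $\gamma^\perp$ is a section of the dual tautological line bundle, and it pulls back to $\tau$ on the sheet $\gamma$ of $\vV$. So an isolated intersection contributes the order of vanishing of $\tau$, and a curve of excess intersection contributes the degree of $\kK^\vee$ on it.

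The scheme $B$ is a local complete intersection, and
\begin{equation}\label{eq:TB}
\TT_B=T_C-\kK^\vee+\Ob\quad\text{in }K^0(B).
\end{equation}
Indeed, on a curve both sides are $T_C$. On a fat point both sides have rank zero, and hence vanish.

\begin{lem}\label{lem:pic}
Let $T$ be a scheme over $C$.
\begin{enumerate}
\item The fiberwise first Chern class of a line bundle on $X_T$ defines a holomorphic lift $T\to\vV$, along which $\tau$ pulls back to zero.
\item Suppose that $T$ is local Artinian, and that $T\to C$ lifts to a morphism $T\to B$ with image $(c,\gamma)$. Then up to isomorphism there is exactly one line bundle on $X_T$ with first Chern class $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The exponential sequence on the complex space $X_T$ gives an exact sequence
\[
0\to R^1\pi_{T*}\oO^*\xrightarrow{c_1}R^2\pi_{T*}\Z\to\kK^\vee
\]
on $T$. The sections of the middle term are the lifts $T\to\vV$, and the last map sends a lift to the pull-back of $\tau$. This proves (1). If $T$ is local Artinian, the first term is $\Pic(X_T)$ by GAGA, which proves (2).
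\end{proof}

\subsection{Stable pairs with irreducible curve classes}
Let $(F,s)$ be a point of $\pP$. Since $\beta$ is irreducible and $\pi_*\beta=0$, the cycle of $F$ is a single integral curve $D$, with multiplicity one, contained in a fiber of $\pi$. By purity, $F$ is a torsion free $\oO_D$-module of rank one. So $F$ is stable, and $s\colon\oO_D\to F$ is injective with zero dimensional cokernel. It follows that
\begin{equation}\label{eq:two}
\Hom(F,F)=\CC,\qquad s\colon H^1(\oO_D)\to H^1(F)\ \text{ is surjective}.
\end{equation}

\begin{lem}\label{lem:support}
Let $(F_T,s_T)$ be a flat family of stable pairs on $X$ of class $\beta$, parametrized by a scheme $T$. There is a unique morphism $\rho\colon T\to C$ such that $F_T$ is scheme theoretically supported on $X_T\subset X\times T$.
\end{lem}

\begin{proof}
By the uniqueness assertion we may work locally on $T$. The support of $F_T$ is proper over $T$, so we may assume that $T$ is affine and that the support lies in $\pi^{-1}(U)\times T$ for an affine open $U\subset C$. Every endomorphism of a flat family of stable sheaves is multiplication by a unique function on the base~\cite[Lemma~4.6.3]{HL}. The action of $\oO(U)$ on $F_T$ is therefore a homomorphism of $\CC$-algebras
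\[
\rho^*\colon\oO(U)\to\Hom(F_T,F_T)=\oO(T).
\]
It is the only one such that $f\otimes1-1\otimes\rho^*f$ annihilates $F_T$ for all $f\in\oO(U)$. These functions generate the ideal of $X_T$ in $\pi^{-1}(U)\times T$.
\end{proof}

Thus $\pP$ is a scheme over $C$, and it represents flat families of stable pairs on the fibers of $\pi$. Put
\[
\sS=X\times_C\pP,\qquad j\colon\sS\hookrightarrow X\times\pP,\qquad p\colon\sS\to\pP .
\]
We have $\FF=j_*\GG$ for a sheaf $\GG$ on $\sS$, and we write $\JJ=(\oO_\sS\to\GG)$. The sheaf $\GG$ is perfect, because it is flat over $\pP$ and $p$ is smooth.

At the point $(F,s)$ above, $\det\GG$ has first Chern class $[D]$, and $D^2\ge-2$ by adjunction. So Lemma~\ref{lem:pic}(1), applied to $\det\GG$, gives a morphism over $C$
\[
\delta\colon\pP\to B,
\]
which is algebraic by GAGA. Since $B\to C$ is unramified, the scheme theoretic fibers of $\delta$ are
\begin{equation}\label{eq:fiber}
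\delta^{-1}(c,\gamma)=\pP_n(X_c,\gamma).
\end{equation}
For every $(c,\gamma)\in B$, the class $\gamma$ is effective by Riemann--Roch, because $\gamma^2\ge-2$ and $H\cdot\gamma>0$. It is irreducible because $\beta$ is.

\subsection{Smoothness over the Noether--Lefschetz scheme}

\begin{prop}\label{prop:smooth}
The morphism $\delta$ is smooth.
\end{prop}

\begin{proof}
We use the infinitesimal lifting criterion. Let $A'$ be a local Artinian $\CC$-algebra, let $\epsilon\ne0$ be an element of its maximal ideal $\mathfrak m$ with $\epsilon\mathfrak m=0$, and put $A=A'/(\epsilon)$. Suppose given compatible morphisms $\Spec A\to\pP$ and $\Spec A'\to B$. The first is a pair $(G_A,s_A)$ on $X_A$. Let $(G,s)$ be its restriction to the closed fiber $S$, with support $D$. It suffices to extend $(G_A,s_A)$ to a flat family on $X_{A'}$. The resulting morphism $\Spec A'\to\pP$ is then a morphism over $B$, as $B\to C$ is unramified.

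We first extend the sheaf. By Lemma~\ref{lem:pic}(2), applied to $A'$ and to $A$, the line bundle $\det G_A$ extends to $X_{A'}$. The ideal of $X_A$ in $X_{A'}$ is $\oO_S$, so by Theorem~\ref{thm:trace} the class $o(G_A)$ lies in the kernel of
\begin{equation}\label{eq:tr}
\tr\colon\Ext^2_S(G,G)\to H^2(\oO_S).
\end{equation}
This map is Serre dual to $\CC\to\Hom(G,G)$, so it is an isomorphism by~\eqref{eq:two}. Hence $G_A$ extends to a perfect complex $G'$ on $X_{A'}$. The triangle $G\xrightarrow{\epsilon}G'\to G_A$ shows that $G'$ is a sheaf, and it is flat since $G'\otimes^{\dL}_{A'}\CC=G$.

We now modify $G'$ so that the section extends. Choose an affine cover $\{U_i\}$ of $S$ and lifts $s_i\in G'(U_i)$ of $s_A$. Then $s_i-s_k=\epsilon g_{ik}$ for a \v{C}ech cocycle $(g_{ik})$ with values in $G$. By~\eqref{eq:two}, after changing the lifts we may assume that $g_{ik}=a_{ik}s$ for a cocycle $(a_{ik})$ with values in $\oO_D$. Writing $\bar x$ for the image in $G$ of a section $x$ of $G'$, consider the automorphisms
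\[
x\mapsto x+\epsilon a_{ik}\bar x
\]
of $G'|_{U_i\cap U_k}$. They satisfy the cocycle condition, induce the identity on $G_A$, and send $s_k$ to $s_i$. Gluing the pairs $(G'|_{U_i},s_i)$ along them gives the required extension.
\end{proof}

\begin{lem}\label{lem:tangent}
Put $W=\dR\sHom_p(\JJ,\GG)$. Then
\[
W=T_{\pP/B}-\kK^\vee\quad\text{in }K^0(\pP).
\]
In particular $\delta$ has relative dimension $n+2h-1$ over $B_h$.
\end{lem}

\begin{proof}
Since $B\to C$ is unramified, $T_{\pP/B}=T_{\pP/C}$. A section of this sheaf over an affine open $U\subset\pP$ is a first order deformation of the universal pair on the fixed family $p^{-1}(U)$. This is an extension of $\GG$ by $\GG$ together with a lift of the section, that is, an element of $\Ext^1(\JJ[1],\GG)=\Hom(\JJ,\GG)$ on $p^{-1}(U)$. So $T_{\pP/B}=\mathcal H^0(W)$.

The triangle $\JJ\to\oO_\sS\to\GG$ and the trace give a morphism
\[
\phi\colon W\to\dR\sHom_p(\GG,\GG)[1]\to\dR p_*\oO_\sS[1]\to\kK^\vee[-1].
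\]
At a closed point $J=(\oO_S\to G)$ of $\pP$, the derived fiber of $W$ has cohomology $\Ext^i_S(J,G)$, which sits in the long exact sequence
\[
\Ext^i_S(G,G)\to H^i(G)\to\Ext^i_S(J,G)\to\Ext^{i+1}_S(G,G)\to H^{i+1}(G).
\]
By~\eqref{eq:two}, the first arrow is injective for $i=0$. It is surjective for $i=1$, since its composition with $H^1(\oO_D)\to\Ext^1_S(G,G)$ is surjective. Also $H^2(G)=0$. Hence $\Ext^i_S(J,G)=0$ for $i\ne0,1$, and $\Ext^1_S(J,G)=\Ext^2_S(G,G)$. As~\eqref{eq:tr} is an isomorphism, the perfect complex $\mathrm{Cone}(\phi)[-1]$ has all its derived fibers in degree zero. It is therefore a vector bundle, namely $\mathcal H^0(W)$. This proves the identity. Over $B_h$, the rank of $W$ is $\chi(G)-\chi_S(G,G)=n+2h-2$.
\end{proof}

\subsection{The virtual class}

\begin{prop}\label{prop:K}
In $K^0(\pP)$ we have
\[
\eE^\vee=T_{\pP/B}+T_C-\kK^\vee-\Omega_{\pP/B}\otimes T_C\otimes\kK^\vee .
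\]
\end{prop}

\begin{proof}
Write $\langle-,-\rangle_X$ and $\langle-,-\rangle_\sS$ for the classes of $\dR\sHom_{\pr}$ and $\dR\sHom_p$. The subscheme $\sS\subset X\times\pP$ is the flat pull-back of the graph of $\pP\to C$. So it is a Cartier divisor with normal bundle $T_C$. Consequently $\dL j^*\FF$ has class $\GG-\GG\otimes T_C^\vee$, and $j^!\oO=T_C[-1]$. By adjunction,
\begin{gather*}
\langle\oO,\FF\rangle_X=\langle\oO,\GG\rangle_\sS,\qquad
\langle\FF,\oO\rangle_X=-T_C\otimes\langle\GG,\oO\rangle_\sS,\\
\langle\FF,\FF\rangle_X=(1-T_C)\otimes\langle\GG,\GG\rangle_\sS .
\end{gather*}
Since $\II=\oO-\FF$ and $\JJ=\oO-\GG$ in $K$-theory, \eqref{eq:E} gives
\begin{align*}
\eE^\vee&=\langle\oO,\FF\rangle_X+\langle\FF,\oO\rangle_X-\langle\FF,\FF\rangle_X\\
&=\langle\JJ,\GG\rangle_\sS-T_C\otimes\langle\GG,\JJ\rangle_\sS\\
&=W-T_C\otimes\kK^\vee\otimes W^\vee .
\end{align*}
The last equality is Serre duality for $p$, whose relative canonical bundle is $\kK$. Now substitute $W=T_{\pP/B}-\kK^\vee$ from Lemma~\ref{lem:tangent}.
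\end{proof}

\begin{prop}\label{prop:cycle}
In $A_0(\pP)$ we have
\[
[\pP]^{\vir}=\ctop(\Omega_{\pP/B})\cap\delta^*[B]^{\vir}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:smooth}, $\pP$ is smooth over the local complete intersection $B$. Hence $\pP$ is a local complete intersection, with $[\pP]=\delta^*[B]$ and $\TT_\pP=T_{\pP/B}+\delta^*\TT_B$. By~\eqref{eq:TB} and Proposition~\ref{prop:K},
\[
\TT_\pP-\eE^\vee=\Omega_{\pP/B}\otimes T_C\otimes\kK^\vee+\delta^*\Ob .
\]
On each connected component of $\pP$, the right side is a vector bundle whose rank is the dimension of the component. So~\eqref{eq:excess} gives
\[
[\pP]^{\vir}=\ctop(\Omega_{\pP/B}\otimes T_C\otimes\kK^\vee)\cap\delta^*[B]^{\vir}.
\]
The class $\delta^*[B]^{\vir}$ is an integral combination of fibers of $\delta$, and $T_C\otimes\kK^\vee$ is trivial on each fiber. The twist can therefore be omitted.
\end{proof}

\subsection{Generating series of stable pair invariants}

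\begin{thm}\label{thm:main}
For every smooth $K3$ fibration $\pi\colon X\to C$ and every irreducible curve class $\beta$ with $\pi_*\beta=0$,
\[
\PT(X)_\beta=\sum_{h=0}^{\infty}\sum_{n=1-h}^{\infty}(-1)^{n-1}\chi(\pP_n(K3,h))\cdot NL^\pi_{h,\beta}\;q^n .
\]
\end{thm}

\begin{proof}
Let $Z$ be the fiber of $\delta$ over a point $(c,\gamma)\in B_h$. By~\eqref{eq:fiber}, $Z=\pP_n(X_c,\gamma)$, where $\gamma$ is an irreducible curve class of square $2h-2$. It is empty if $n<1-h$, because a stable pair $(G,s)$ with support $D$ has $\chi(G)\ge\chi(\oO_D)=1-h$. Otherwise it is smooth and projective of dimension $n+2h-1$, by Proposition~\ref{prop:smooth} and Lemma~\ref{lem:tangent}. By Gauss--Bonnet,
\[
\int_Z\ctop(\Omega_Z)=(-1)^{n-1}\chi(\pP_n(K3,h)).
\]
Taking degrees in Proposition~\ref{prop:cycle} and using~\eqref{eq:NL}, we obtain
\[
P_{n,\beta}=\sum_{h\ge\max(0,\,1-n)}(-1)^{n-1}\chi(\pP_n(K3,h))\cdot NL^\pi_{h,\beta}.
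\]
Multiply by $q^n$ and sum over $n$.
\end{proof}

\end{document}
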